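\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\core}[1]{\mathrm{core}(#1)}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}

\begin{document}

\title{General $*$-reductions of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fouli and Vassilev proved that $\ell^*(I)$ general elements of an ideal $I$ generate a minimal $*$-reduction, provided the ring is an excellent normal local ring of characteristic $p>0$ whose residue field is infinite and perfect. We give a short proof based on one determinant and the additivity of the Frobenius map. It uses no special tight closure and no induction. It also shows that the ring need not be normal and the residue field need not be perfect.
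\end{abstract}

\maketitle

\section{Introduction}

Reductions of ideals go back to Northcott and Rees \cite{NR}. In a local ring with infinite residue field, every minimal reduction of an ideal $I$ needs the same number $\ell(I)$ of generators, and $\ell(I)$ general elements of $I$ generate one. Fifty years later Epstein \cite{Ep} carried the first of these facts over to tight closure, where the resulting number is the $*$-spread $\ell^*(I)$. Fouli and Vassilev then carried over the second, in order to compare the core of an ideal with its $*$-core. Their main result is the following:

\begin{thm}[{\cite[Theorem~4.5]{FV}}]\label{FVthm}
Suppose that $R$ is an excellent normal local ring of characteristic $p>0$ whose residue field is infinite and perfect. For every ideal $I$, $\ell^*(I)$ general elements of $I$ generate a minimal $*$-reduction of $I$.
\end{thm}

The proof in \cite{FV} is an induction on $\mu(I)-\ell^*(I)$, where $\mu$ denotes the minimal number of generators. The shortest earlier route that we know goes instead through Vraciu's description of all minimal $*$-reductions (\cite[Theorem~1.13]{Vr}, made explicit in \cite[Lemma~3.3]{FVV}). Both routes rest on the special tight closure decomposition $I^*=I+I^{*sp}$ of Huneke and Vraciu \cite[Theorem~2.1]{HV}. That theorem carries most of the difficulty, and it is the source of the assumptions that $R$ is normal and its residue field perfect. Both routes also use Aberbach's colon criterion \cite[Proposition~2.4]{Ab} and Epstein's Nakayama lemma for tight closure \cite[Proposition~2.1]{Ep}.

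Of these tools we keep only a weak form of the colon criterion, and we include its short proof from the existence of test elements and Chevalley's lemma. The idea is to perturb all the generators of one $*$-reduction at the same time. By Cramer's rule, a determinant $d_q$ multiplies the $q$th powers of the old generators into the $q$th Frobenius power of the new ideal. The new ideal is therefore a $*$-reduction unless $d_q$ tends to zero. Since the Frobenius map is additive, $d_q\to0$ is a \emph{linear} condition on finitely many monomials in the coefficients of the perturbation. It fails for the zero perturbation, so it fails off a hypersurface. The use of the colon criterion to exchange a single generator already appears in \cite[Proposition~1.12(a)]{Vr} and \cite[Theorem~4.4]{FV}; what we add is the determinant and the observation about linearity.

In Section 2, we fix terminology and prove the colon criterion in the form we need. In Section 3, we prove Theorem~\ref{main}, which contains Theorem~\ref{FVthm}. The remaining sections are not needed for that proof. In Section 4, we extend the result to all excellent local rings (Theorem~\ref{all}), apply it to the core (Corollary~\ref{cores}), and recover Epstein's theorem on the $*$-spread (Proposition~\ref{spread}). In Section 5, we compute the determinant in a ring where the special tight closure decomposition fails.

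\section{Background}

Throughout, $(R,\m)$ is a Noetherian local ring of characteristic $p>0$ with residue field $k$ and completion $\Rh$, and $q$ ranges over the powers of $p$. A bar denotes reduction modulo $\m$. Limits are taken in the $\m$-adic topology, so $d_q\to0$ means that for each $n$ we have $d_q\in\m^n$ for all $q\gg0$. The ring $R$ is \emph{analytically irreducible} if $\Rh$ is a domain. An excellent normal local ring has this property, because its completion is normal and local.

\begin{dfn}[\cite{HH1}, \cite{Ep}]\label{defs}
Let $I$ and $K$ be ideals, and let $R^0$ be the complement of the union of the minimal primes of $R$.
\begin{enumerate}[(a)]
\item Put $K^{[q]}=(y^q \mid y\in K)$. The \emph{tight closure} $K^*$ consists of those $x\in R$ for which some $c\in R^0$ satisfies $cx^q\in K^{[q]}$ for all $q\gg0$.
\item $K$ is a \emph{$*$-reduction} of $I$ if $K\subset I\subset K^*$. It is \emph{minimal} if it properly contains no other $*$-reduction of $I$.
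\item The \emph{$*$-spread} $\ell^*(I)$ is the least number of generators of a $*$-reduction of $I$.
\end{enumerate}
\end{dfn}

In \cite{Ep} and \cite{FV} the $*$-spread is the common value of $\mu(K)$ over the minimal $*$-reductions $K$ of $I$. This is the number in (c), since by Lemma~\ref{minimal} below a $*$-reduction with the fewest generators is minimal.

We use freely that tight closure is a closure operation on ideals \cite[Proposition~4.1]{HH1}, so that $J\subset K^*$ implies $J^*\subset K^*$. It is immediate from the definition that, for each fixed $q$,
\begin{equation}\label{frob}
y\in K^* \iff y^q\in (K^{[q]})^*.
\end{equation}

For a matrix or vector $M$ over $R$, we write $M^{[q]}$ for the result of raising each entry to the $q$th power. This operation respects sums and products of matrices.

\begin{dfn}[{see \cite[Definition~4.3]{FV}}]
Let $k$ be infinite, and let $\vf=(f_1,\ldots,f_m)^{T}$ be any column of generators of $I$. A property holds for \emph{$s$ general elements} of $I$ if there is a dense Zariski open set $U\subset k^{s\times m}$ such that it holds for the entries of $\Lambda\vf$ whenever $\Lambda\in R^{s\times m}$ and $\ol{\Lambda}\in U$.
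\end{dfn}

We rely on two standard theorems: the existence of completely stable test elements, and Chevalley's lemma.

\begin{thm}[{\cite[Theorem~6.1]{HH2}}]\label{test}
If $R$ is excellent and reduced, then there is $t\in R^0$ such that $t\,\mathfrak{b}^*\subset\mathfrak{b}$ for every ideal $\mathfrak{b}$ of $\Rh$.
\end{thm}

\begin{thm}[{\cite[Lemma~7]{Ch}}]\label{chev}
If a descending sequence of ideals in a complete Noetherian local ring has intersection zero, then each power of the maximal ideal contains all but finitely many of its terms.
\end{thm}

The next lemma is a weak form of Aberbach's criterion \cite[Proposition~2.4]{Ab}. The descending chain argument is a familiar one in tight closure theory, and we claim no novelty for it.

\begin{lem}\label{colon}
Let $R$ be excellent and analytically irreducible, let $K$ be an ideal and let $x\in R$. Suppose that $d_qx^q\in K^{[q]}$ for all $q\gg0$, where $d_q\in R$ and $d_q\not\to0$. Then $x\in K^*$.
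\end{lem}

\begin{proof}
Put $\mathfrak{a}_q=(K^{[q]}\Rh)^*:_{\Rh}x^q$. If $a\in\mathfrak{a}_{pq}$, then $(ax^q)^p\in(K^{[pq]}\Rh)^*$, so $a\in\mathfrak{a}_q$ by \eqref{frob}. Thus the ideals $\mathfrak{a}_q$ descend. Since $d_q\in\mathfrak{a}_q$ for $q\gg0$ and $d_q\not\to0$, Theorem~\ref{chev} gives a nonzero $a\in\bigcap_q\mathfrak{a}_q$. With $t$ as in Theorem~\ref{test}, we have $tax^q\in K^{[q]}\Rh$ for all $q$. As $\Rh$ is a domain, this shows that $x\in(K\Rh)^*$. By \eqref{frob} and the choice of $t$, it follows that $tx^q\in K^{[q]}\Rh\cap R=K^{[q]}$ for all $q$. Hence $x\in K^*$.
\end{proof}

\section{General minimal $*$-reductions}

We first dispose of minimality. The following lemma is essentially \cite[Proposition~2.4]{Ep}, and the colon criterion is used in a similar way in the proof of \cite[Lemma~3.3]{FVV}.

\begin{lem}\label{minimal}
Let $R$ be excellent and analytically irreducible, and let $I$ be an ideal. Then every $*$-reduction $K$ of $I$ generated by $\ell^*(I)$ elements is minimal.
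\end{lem}

\begin{proof}
Suppose that $L\subsetneq K$ is a $*$-reduction of $I$. By Nakayama's lemma the image of $L$ in $K/\m K$ lies in a hyperplane. So we can write $K=H+(g)$, where $H$ has $\ell^*(I)-1$ generators and $L\subset H+\m g$. Since $g\in L^*$, there are $c\in R^0$ and $r_q\in\m^{[q]}$ with $(c-r_q)g^q\in H^{[q]}$ for $q\gg0$. Now $c-r_q\to c\neq0$, so $g\in H^*$ by Lemma~\ref{colon}. Then $I\subset K^*\subset H^*$, contrary to the definition of $\ell^*(I)$.
\end{proof}

The open set will come from the next lemma, which is linear algebra.

\begin{lem}\label{linear}
For $q\gg0$ let $P_q\in R[X_1,\ldots,X_n]$ be polynomials of degree at most $s$, all with the same nonzero constant term. Then there is $F\in k[X_1,\ldots,X_n]$ with $F(0)=1$ such that $P_q(\gamma^{[q]})\not\to0$ for every $\gamma\in R^n$ with $F(\ol{\gamma})\neq0$.
\end{lem}

\begin{proof}
Let $M_1=1,M_2,\ldots,M_N$ be the monomials of degree at most $s$, and let $e_1,\ldots,e_N$ be the standard basis of $R^N$. Write $P_q=\sum_i a_{qi}M_i$ and set
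\[
W=\Bigl\{w\in R^N \Bigm| \sum_i a_{qi}w_i^q\to0\Bigr\}.
\]
Since the Frobenius map is a ring homomorphism, $W$ is a submodule of $R^N$. It contains $\m R^N$, because for $w\in\m R^N$ the sum lies in $\m^q$. It does not contain $e_1$, because $a_{q1}$ is a fixed nonzero element and $\bigcap_j\m^j=0$. So $R^N/W$ is a $k$-vector space in which $e_1$ is nonzero, and there is an $R$-linear map $\phi\colon R^N\to k$ with $\phi(W)=0$ and $\phi(e_1)=1$.

Put $F=\sum_i\phi(e_i)M_i$, so that $F(0)=1$. If $P_q(\gamma^{[q]})=\sum_i a_{qi}M_i(\gamma)^q$ tends to zero, then $w=(M_1(\gamma),\ldots,M_N(\gamma))$ lies in $W$, and therefore $F(\ol{\gamma})=\phi(w)=0$.
\end{proof}

We can now prove Theorem~\ref{FVthm}, under weaker hypotheses.

\begin{thm}\label{main}
Let $R$ be an excellent analytically irreducible local ring of characteristic $p>0$ with infinite residue field. For every ideal $I$, $\ell^*(I)$ general elements of $I$ generate a minimal $*$-reduction of $I$.
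\end{thm}

\begin{proof}
Put $s=\ell^*(I)$; the case $s=0$ is trivial. Let $\vf$ be any column of $m$ generators of $I$. Choose a $*$-reduction $J=(h_1,\ldots,h_s)$ of $I$, and write $\vh=(h_1,\ldots,h_s)^T=\Lambda_0\vf$ with $\Lambda_0\in R^{s\times m}$. Since $I\subset J^*$, there are $c\in R^0$ and matrices $A_q\in R^{m\times s}$ such that
\[
c\,\vf^{[q]}=A_q\vh^{[q]}\qquad\text{for all }q\gg0.
\]
Let $E$ be the $s\times s$ identity matrix and $X$ an $s\times m$ matrix of variables. The polynomials
\[
P_q(X)=\det(cE+XA_q)
\]
have degree at most $s$ and constant term $c^s\neq0$. Take $F$ as in Lemma~\ref{linear}, and let $U=\{Y\in k^{s\times m}\mid F(Y-\ol{\Lambda_0})\neq0\}$. This set is open and contains $\ol{\Lambda_0}$. As $k$ is infinite, it is dense.

Let $\Lambda\in R^{s\times m}$ with $\ol{\Lambda}\in U$, and let $K\subset I$ be the ideal generated by the entries of $\vg=\Lambda\vf$. With $\Gamma=\Lambda-\Lambda_0$ we have $\vg=\vh+\Gamma\vf$, so for $q\gg0$
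\[
c\,\vg^{[q]}=(cE+\Gamma^{[q]}A_q)\,\vh^{[q]}.
\]
Multiplying by the adjugate matrix gives $P_q(\Gamma^{[q]})\,h_i^q\in K^{[q]}$ for every $i$. Since $F(\ol{\Gamma})\neq0$, we have $P_q(\Gamma^{[q]})\not\to0$, and Lemma~\ref{colon} yields $J\subset K^*$. Hence $I\subset J^*\subset K^*$. Thus $K$ is a $*$-reduction of $I$, and it is minimal by Lemma~\ref{minimal}.
\end{proof}

\section{Consequences for the $*$-core and the $*$-spread}

The hypothesis on the completion can be removed by treating its components one at a time. In this generality $\ell^*(I)$ is the minimum in Definition~\ref{defs}(c); a minimum is also used to define the $*$-spread in \cite{EV}.

\begin{thm}\label{all}
The conclusion of Theorem~\ref{main} holds in every excellent local ring of characteristic $p>0$ with infinite residue field.
\end{thm}

\begin{proof}
Let $S_1,\ldots,S_r$ be the quotients of $\Rh$ by its minimal primes. They are complete local domains with residue field $k$. By flatness of $R\to\Rh$, every element of $R^0$ is nonzero in each $S_j$.

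We claim that Lemma~\ref{colon} holds in $R$ if we assume that $d_q\not\to0$ in each $S_j$. Membership in a tight closure can be tested modulo the minimal primes \cite[Proposition~6.25]{HH1}, so for this claim we may assume that $R$ is reduced. Lemma~\ref{colon} gives $x\in(KS_j)^*$ for all $j$. Hence $x\in(K\Rh)^*$, and Theorem~\ref{test} gives $x\in K^*$ as before.

The proof of Lemma~\ref{minimal} now applies to $R$, since $c-r_q\to c\neq0$ in each $S_j$. In the proof of Theorem~\ref{main}, apply Lemma~\ref{linear} to the images of the $P_q$ in each $S_j[X]$, obtaining $F_j\in k[X]$, and take $F=F_1\cdots F_r$. Then $F(0)=1$, and $F(\ol{\Gamma})\neq0$ implies that $P_q(\Gamma^{[q]})\not\to0$ in each $S_j$. The rest of the proof is unchanged.
\end{proof}

Write $\core{I}$ for the intersection of the reductions of $I$, and $*$-$\core{I}$ for the intersection of its $*$-reductions. The argument of \cite[Theorem~4.8]{FV} now applies without normality or a perfect residue field. We refer to \cite{CPU} for the two conditions on $I$ below; both hold when $I$ is $\m$-primary.

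\begin{cor}\label{cores}
Let $R$ be excellent and Cohen--Macaulay, with infinite residue field. Suppose that $\ell^*(I)=\ell(I)=s$, and that $I$ is $G_s$ and weakly $(s-1)$-residually $S_2$. Then $\core{I}=*\text{-}\core{I}$.
\end{cor}

\begin{proof}
Tight closure is contained in integral closure \cite[Theorem~5.2]{HH1}, so every $*$-reduction is a reduction and $\core{I}\subset *\text{-}\core{I}$. Under our hypotheses, \cite[Theorem~4.5]{CPU} states that $\core{I}$ is a finite intersection of ideals generated by $s$ general elements of $I$. These ideals are $*$-reductions by Theorem~\ref{all}, which gives the other inclusion.
\end{proof}

We have not used Epstein's theorem that all minimal $*$-reductions of an ideal have the same number of generators. Its original proof also goes through special tight closure, and a determinant again suffices.

\begin{prop}[{\cite[Theorem~5.1]{Ep}}]\label{spread}
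Let $R$ be excellent and analytically irreducible, and let $K$ be a minimal $*$-reduction of an ideal $I$. Then $\mu(K)=\ell^*(I)$.
\end{prop}

\begin{proof}
We may assume that $s=\ell^*(I)>0$. Let $K=(f_1,\ldots,f_m)$, and let $J=(h_1,\ldots,h_s)$ be a $*$-reduction of $I$. Since $J^*=K^*$, there are $c\neq0$ and matrices $A_q$, $B_q$ with $c\,\vf^{[q]}=A_q\vh^{[q]}$ and $c\,\vh^{[q]}=B_q\vf^{[q]}$ for $q\gg0$. Then $(B_qA_q-c^2E)\vh^{[q]}=0$. By the choice of $s$, no $h_i$ lies in the tight closure of the ideal generated by the others. So Lemma~\ref{colon} forces every entry of $B_qA_q-c^2E$ to tend to zero, and $\det(B_qA_q)\to c^{2s}\neq0$.

By the Cauchy--Binet formula there is a fixed set $T$ of $s$ row indices such that the corresponding minor $d_q$ of $A_q$ does not tend to zero. Put $L=(f_j\mid j\in T)\subset K$. The adjugate gives $d_qh_i^q\in L^{[q]}$ for every $i$, so $L$ is a $*$-reduction of $I$ by Lemma~\ref{colon}. Hence $K=L$ and $\mu(K)=s$.
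\end{proof}

\section{An example}

The following ring is normal, but its residue field is not perfect. Theorem~\ref{main} applies to it, while the decomposition behind the earlier proofs does not hold there.

\begin{exm}
Let $k=\mathbb{F}_p(u,v,w)$, and let $R$ be the localization at $(x,y,z)$ of $k[x,y,z]/(ux^p+vy^p+wz^p)$. Put $J=(y,z)$, $a=-v/u$ and $b=-w/u$. For $q\geq p$ we have $x^q=a^{q/p}y^q+b^{q/p}z^q$, so $J$ is a $*$-reduction of $\m$. As $\dim R=2$, it follows that $\ell^*(\m)=2$. Epstein showed that $R$ is normal and that $J^*\neq J+J^{*sp}$ \cite[Section~4]{Ep}.

Let $K=(y+\alpha x,\,z+\beta x)$ with $\alpha,\beta\in R$. With $c=1$, the determinant in the proof of Theorem~\ref{main} is
\[
\det\begin{pmatrix}1+\alpha^qa^{q/p}&\alpha^qb^{q/p}\\ \beta^qa^{q/p}&1+\beta^qb^{q/p}\end{pmatrix}
=(1+a\alpha^p+b\beta^p)^{q/p}.
\]
This is a unit, because $1,a,b$ are linearly independent over $k^p$. Hence $K$ is a minimal $*$-reduction of $\m$ for all $\alpha$ and $\beta$.
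\end{exm}

\end{document}
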